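\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\oK}{\overline{K}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\begin{document}

\title{Fault-tolerant universality of the cluster phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the two-dimensional cluster phase supports fault-tolerant measurement based quantum computation with polylogarithmic overhead. Earlier schemes for the phase need polynomial overhead and exact symmetry. Our result holds for every state in the phase with non-vanishing membrane order, however weak. It extends to every short-range correlated state, pure or mixed, symmetric or not, that resembles such a state on regions of a fixed size.
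\end{abstract}

\maketitle

The ability to compute can belong to a whole phase of matter. For measurement based quantum computation (MBQC) \cite{RB01}, this idea goes back to \cite{Doh,M1,Else} and was first established for spin chains \cite{MM,SPTO1}. Raussendorf, Okay, Wang, Stephen and Poulsen Nautrup \cite{ROWSP} then showed that in the two-dimensional (2D) cluster phase, which is protected by line symmetries, all states outside a set of measure zero are universal resources. Their result has been carried over to fractal symmetries and other lattices \cite{DW,QCA,DAM}, and to topologically ordered phases \cite{SET}. The excluded states are those for which a certain order parameter vanishes \cite{RYA,SET}.

These schemes have two limitations in common. The first is cost. A logical rotation is split into $m$ small ones, which leaves an error of order $1/m$ \cite{SPTO1,AYR}. This law has recently been tested on a quantum processor \cite{Weil}. To guarantee a total error $\epsilon$ for $G$ rotations, each is split into order $G/\epsilon$ pieces. In \cite{ROWSP}, moreover, a single piece occupies at least $n^2$ spins, for a register of $n/2$ qubits.

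The second limitation is that the symmetry must be exact. A small density of phase flips or of wrongly recorded outcomes corrupts the byproduct operators, and the schemes have no means of correcting this.

In 2D, fault tolerance has been established close to the cluster state, namely under weak noise \cite{ND,AL} and, by Else, Bartlett and Doherty, under small symmetric perturbations of the Hamiltonian \cite{EBD}. Noise thresholds have also been identified as properties of phases in a setting where entangling operations are available \cite{CGK}. These results do not cover single-spin measurements deep inside the cluster phase.

Here, we remove both limitations, under an order condition that is weaker than the one used so far. We show that single-spin measurements renormalize the resource to a graph state with rare faults, at a constant cost per qubit. Whether a fault occurs is decided by observables in a bounded region. For this reason the symmetry needs to hold only approximately, and only up to a fixed length scale.
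\medskip

{\em{Setting and result.}} As in \cite{ROWSP}, spins 1/2 occupy the sites $(x,y)$ of an $nN\times n$ torus with $n$ even, and the symmetries are
\begin{equation}\label{Symm}
\prod_{x=0}^{nN-1}X_{x,y+x},\quad \prod_{x=0}^{nN-1}X_{x,y-x},\qquad y\in\mathbb{Z}_n .
\end{equation}
The cluster state $\ket{C}$ is stabilized by the operators $K_p=X_p\prod_{q\sim p}Z_q$. In planar regions we use the coordinates $u=x+y$ and $v=x-y$. Their common parity labels the two sublattices, and the graph distance is $\max(|\Delta u|,|\Delta v|)$. The ball of radius $r$ about $p$ is $B(p,r)$.

A state is in the {\em{cluster phase}} if $\ket{\Phi}=U(1)\ket{C}$, where $U(0)=I$ and
\begin{equation}\label{Flow}
i\partial_sU(s)=D(s)U(s),\quad D(s)=\sum_{q,r}D_{q,r}(s).
\end{equation}
Therein, $D_{q,r}$ is Hermitian, piecewise continuous in $s$, supported in $B(q,r)$, and commutes with the symmetries. Its norm is at most $f(r)$, where $f$ decays faster than any power and does not depend on the size of the torus. This definition includes the symmetric constant-depth circuits of \cite{ROWSP}, and all ground states reached by a symmetric gapped path; see Section~\ref{Scope} of the Supplementary Material (SM). Translation invariance is not assumed.

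A rectangle $Q$ has four corners $\cor Q=\{u_1,u_2\}\times\{v_1,v_2\}$ on one sublattice. Let $Q^\circ$ be the set of sites of the {\em{other}} sublattice that it encloses. The corresponding membrane operator \cite{Doh,You} is
\begin{equation}\label{Memb}
W_Q=\prod_{q\in Q^\circ}K_q=\prod_{q\in Q^\circ}X_q\prod_{p\in\cor Q}Z_p .
\end{equation}
We allow the corners to be dressed. Let $\varphi_p\in[-\pi,\pi]$ be a function of the operators $X_q$ with $0<\dist(p,q)\le R$. Then $W_Q^\varphi$ is obtained from $W_Q$ by the replacement $Z_p\to\cos\varphi_p\,Z_p+\sin\varphi_p\,Y_p$. The state $\ket{\Phi}$ has {\em{membrane order}} if, for some constants $R$, $d_0>2R$, $\mu>0$ and some dressing,
\begin{equation}\label{Order}
|\bra{\Phi}W_Q^\varphi\ket{\Phi}|\ge\mu
\end{equation}
for all squares $Q$ of side $d_0\le u_2-u_1\le n/2$. For $R=0$, this is the usual requirement of a non-zero order parameter. Among periodic circuits of a given layout it fails only on a set of measure zero, and $R>0$ admits strictly more states (SM, Section~\ref{Generic}).

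Finally, a state $\rho$ is $(c,\xi)$-{\em{clustering}} if all operators $O$, $O'$ of norm at most one, with disjoint supports $S$, $S'$, satisfy
\begin{equation}\label{Clus}
|\langle OO'\rangle_\rho-\langle O\rangle_\rho\langle O'\rangle_\rho|\le c\,|S||S'|\,e^{-\dist(S,S')/\xi}.
\end{equation}

We can now state our result.
\begin{Theorem}\label{Tm}
There are universal constants $\delta,\gamma>0$, and constants $\ell,\Lambda_0$ depending only on $f,R,d_0,\mu,c,\xi$, such that the following holds. Let $\ket{\Phi}$ be a state in the cluster phase with membrane order. Let $\rho$ be any $(c,\xi)$-clustering state whose reduced states obey
\begin{equation}\label{Close}
\|\rho_B-\Phi_B\|_1\le\delta
\end{equation}
on all balls $B$ of radius $\ell$. Then the output of any nearest-neighbor circuit of depth $t$ on a line of $w$ qubits can be sampled, to total variation distance $\epsilon\le1/2$, by adaptive single-spin measurements of $\rho$ within any patch of $t\Lambda\times w\Lambda$ spins, where
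\begin{equation}\label{Cost}
\Lambda=\Lambda_0\log_2^\gamma(wt/\epsilon).
\end{equation}
The measurement protocol depends on $\ket{\Phi}$ but not on $\rho$, and its classical side-processing is efficient.
\end{Theorem}
The number of spins is thus within a polylogarithmic factor of the $O(wt)$ used on the ideal cluster state. Since $\rho$ need not have any symmetry, we also obtain thresholds.
\begin{Cor}\label{Co}
Let $\ket{\Phi}$ be as above, and the unique gapped ground state of a finite-range Hamiltonian $H$ with bounded terms. There are $\lambda_0,T_0>0$, independent of the system size, such that the conclusion of Theorem~\ref{Tm} holds for

(a) the state $\ket{\Phi}$ itself;

(b) the ground state of $H+\lambda H'$ for $|\lambda|\le\lambda_0$, where $H'$ is an arbitrary Hamiltonian of fixed range and strength, provided the gap stays above a fixed constant between $0$ and $\lambda$;

(c) the Gibbs state of $H$ at temperature $T\le T_0$, if $H=-\sum_pUK_pU^\dagger$ for a constant-depth circuit $U$. For such $H$, the gap condition in (b) is automatic.

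In each case, single-spin noise and independent readout errors below a constant threshold are tolerated as well.
\end{Cor}

We prove Theorem~\ref{Tm} in three steps. First we show that large membranes behave as if their corners suffered independent sign errors. Then we average these errors away inside blocks of constant size. Last, we correct the remaining faults, which are rare but correlated.
\medskip

{\em{Independent errors at the corners.}} Fix an integer $m\ge1$ and an even $d\ge d_0$, and let $L=(m+1)d+1$. For integers $\mathfrak{u}\equiv\mathfrak{v}\bmod 2$, the {\em{block}} $b=(\mathfrak{u},\mathfrak{v})$ is the sparse array of sites
\begin{equation}\label{Block}
b_{jk}=(\mathfrak{u}L+jd,\;\mathfrak{v}L+kd),\qquad 0\le j,k\le m,
\end{equation}
in the coordinates $(u,v)$. Since $L$ is odd and $d$ is even, the block lies on the sublattice given by the parity of $\mathfrak{u}$. The blocks again form a square lattice, with Cartesian coordinates $\mathfrak{x}=(\mathfrak{u}+\mathfrak{v})/2$, $\mathfrak{y}=(\mathfrak{u}-\mathfrak{v})/2$. Distances between blocks refer to that lattice.

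Let $\Gamma$ be the subgraph induced by those blocks with $0\le\mathfrak{x}<4t'$ and $0\le\mathfrak{y}\le2w'-2$ for which $\mathfrak{y}$ is even or $\mathfrak{x}$ is divisible by 4. It consists of $w'$ horizontal wires joined by bridges. The other blocks within distance 4 of $\Gamma$ are {\em{holes}}. The {\em{window}} of $b\in\Gamma$ is the set of blocks within distance 4 of $b$. It contains a hole $b'$ with the same $\mathfrak{u}$ as $b$, and a hole $b''$ with the same $\mathfrak{v}$. Indeed, on each diagonal through $b$, one of the two nearest blocks is a hole if $\mathfrak{y}$ is even, and the second nearest is a hole if $\mathfrak{y}$ is odd.

We work in a rectangular patch that contains the balls $B(b_{00},6L)$ for all $b\in\Gamma$, and spans at most half of each circumference. Its sites in $\Gamma$ or in holes are {\em{active}}, and the others are {\em{passive}}. Active sites are at least $d$ apart. The membranes of a window are the $W_Q$ whose corners all belong to blocks of that window. They commute, and so have a joint distribution.

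\begin{Prop}\label{Fact}
For every state in the cluster phase there are numbers $\sigma_p\in[-1,1]$, one for each active site, such that the joint distribution of the membranes of any window is within total variation distance $o(1)$ of the model
\begin{equation}\label{Model}
W_Q=\prod_{p\in\cor Q}e_p .
\end{equation}
Therein, the $e_p=\pm1$ are independent with means $\sigma_p$. The bound $o(1)$ depends only on $f,m,d$, and tends to zero as $d\to\infty$.
\end{Prop}
The reason is that a local symmetric operator commutes with a membrane unless it covers a corner, a fact that underlies \cite{ROWSP,DWY}. The evolution Eq.~(\ref{Flow}) therefore modifies each corner separately. The proof is given in the SM, Section~\ref{PrFact}.
\medskip

{\em{A renormalized graph state.}} We now turn each block of $\Gamma$ into one qubit of the graph state $\ket{\Gamma}$. Renormalization by measurement was introduced for spin chains in \cite{BBMR,MM}, and we also use the splitting of rotations from \cite{SPTO1}. That the order of the 2D cluster state survives bit flips at any rate below $1/2$ was observed in \cite{LM}. The task here is to exploit this redundancy in such a way that success or failure is decided inside one window.

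\begin{Prop}\label{Ren}
For every $\eta\in(0,1)$ one can choose $m$ and $d$, depending only on $\eta,f,R,d_0,\mu,c,\xi$, such that the following holds. Let $\ket{\Phi}$ and $\rho$ be as in Theorem~\ref{Tm}, with $\delta=\eta/3$ and $\ell=6L$. Single-spin measurements on $\rho$ then reproduce any adaptive sequence of measurements of $Z$ or $\cos\theta\,X+\sin\theta\,Y$ on $\ket{\Gamma}$, up to faults in a random set $F\subset\Gamma$. This set is drawn before the sequence starts, and

(1) $\Pr[b\in F]\le2\eta$ for all $b$;

(2) if $S,S'\subset\Gamma$ are at distance $\Delta\ge24$, then events determined by $F\cap S$ and by $F\cap S'$ have covariance at most $\eta|S||S'|e^{-\Delta}$.

A fault is a mixture of $Z$-rotations, which may depend on the history, applied to a qubit just before its measurement.
\end{Prop}

{\em{Proof of Proposition~\ref{Ren}.}} (i) {\em{Removing the dressing.}} Let $V=\prod_p\exp(-i\varphi_pX_p/2)$, with $p$ running over the active sites. Then $V^\dagger W_QV=W_Q^\varphi$ whenever $Q$ has active corners. The state $V\ket{\Phi}$ is in the cluster phase, with a decay function that depends only on $f$ and $R$.

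The protocol begins by measuring all passive spins in the $X$-basis. Thereafter $V$ is a product of known single-spin rotations, which we absorb into the later measurement bases. We may therefore work with $V\ket{\Phi}$ and $V\rho V^\dagger$. Let $\sigma_p$ be the numbers that Proposition~\ref{Fact} assigns to $V\ket{\Phi}$. Each active site is a corner of a square of side $d$ in its own block. Hence Eq.~(\ref{Order}) gives $|\sigma_p|\ge\mu/2$ for large $d$.\smallskip

(ii) {\em{Block qubits.}} For active $p$, let $\hat{Z}_p=Z_p\prod_qX_q$. The product runs over the passive sites $q$ of the other sublattice with $u_q<u_p$ and $v_q<v_p$. The four quadrants attached to the corners of a rectangle add up to its interior, mod 2. Thus, if $Q$ has active corners,
\begin{equation}\label{Hat}
W_Q=\prod_{p\in\cor Q}\hat{Z}_p\prod_{q\in Q^\circ,\;q\text{ active}}X_q .
\end{equation}
Call $Q$ {\em{thin}} if one of its sides joins two sites of the same block. Then $Q^\circ$ contains no active site, and the second product is empty.

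Set $\zeta_p=\hat{Z}_p/\sigma_p$, and write $\zeta_{jk}$, $\zeta'_{jk}$, $\zeta''_{jk}$ for these operators in the blocks $b$, $b'$, $b''$. For every block in $\Gamma$ and every hole, we define
\begin{equation}\label{Logi}
\begin{split}
T_b&=\hat{Z}_{b_{00}}\,\frac{1}{m^2}\sum_{j,k=1}^m\zeta_{0k}\zeta_{j0}\zeta_{jk},\\
\oZ_b&=\hat{Z}_{b_{00}}\sgn T_b,\qquad \oX_b=\prod_{p\in b}X_p,
\end{split}
\end{equation}
with $\sgn0=1$. Since $T_b$ commutes with $\oX_b$, the operators $\oX_b$, $\oZ_b$ and $\oY_b=i\oX_b\oZ_b$ obey the Pauli algebra. For $b\in\Gamma$, we further define
\begin{equation}\label{Gen}
\begin{split}
A_b&=\frac{1}{m^2}\sum_{j,k=1}^m\zeta'_{0k}\zeta'_{jk}\zeta''_{j0}\zeta''_{jk}\,\zeta_{jk},\\
\kappa_b&=A_b\oZ_b,\qquad \oK_b=\oX_b\prod_{g\sim b}\oZ_g .
\end{split}
\end{equation}
The last product includes all four neighbors of $b$, holes or not. The operator $A_b$ will generate rotations. In it, the holes supply estimates for the relative signs of the spins in $b$.

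Both $\oK_b$ and $\kappa_b$ are functions of the membranes of the window of $b$. First, each term of $T_b$ is a multiple of a thin membrane. Second, each term of $\hat{Z}_{b_{00}}A_b$ is a multiple of the product of two thin membranes, with corners
$$
\{b_{0k},b_{jk},b'_{0k},b'_{jk}\}\quad\text{and}\quad\{b_{00},b_{0k},b''_{j0},b''_{jk}\},
$$
and $\kappa_b=\hat{Z}_{b_{00}}A_b\sgn T_b$. Third, let $Q_b$ have the corners $g_{00}$, $g\sim b$. The active sites in $Q_b^\circ$ are exactly those of $b$, so that
\begin{equation}\label{Kbar}
\oK_b=W_{Q_b}\prod_{g\sim b}\sgn T_g .
\end{equation}

(iii) {\em{Good blocks.}} Call $b\in\Gamma$ {\em{good}} if
\begin{equation}\label{Good}
\oK_b=1\quad\text{and}\quad|\kappa_b-1|\le\eta/\pi,
\end{equation}
and {\em{bad}} otherwise. We first estimate the probability of a bad block in the model Eq.~(\ref{Model}). There, $T_b$ and $\hat{Z}_{b_{00}}A_b$ equal $e_{b_{00}}$ times the averages over $j,k$ in Eqs.~(\ref{Logi}) and (\ref{Gen}), with every $\zeta_p$ replaced by $e_p/\sigma_p$. Each term in these averages has mean 1 and modulus at most $(2/\mu)^5$. Two terms that share neither $j$ nor $k$ are independent. Hence each average has variance at most $2(2/\mu)^{10}/m$.

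Six averages are relevant, those in $A_b$, in $T_b$ and in the four $T_g$. By Chebyshev's inequality they all lie within $\eta/\pi$ of 1, except with probability at most
$$
\frac{12\pi^2(2/\mu)^{10}}{m\eta^2}.
$$
If they do, then $\sgn T_g=e_{g_{00}}$ for $g=b$ and for $g\sim b$. In that case Eq.~(\ref{Kbar}) gives $\oK_b=1$, and $\kappa_b$ equals the average in $A_b$. Thus $b$ is good.

Choose $m$ such that the displayed probability is at most $\eta/3$. Then choose $d$ such that the error in Proposition~\ref{Fact} is at most $\eta/3$. After conjugation by $V$, the membranes of the window are supported in $B(b_{00},6L)$. By Eq.~(\ref{Close}), passing from $\ket{\Phi}$ to $\rho$ adds at most another $\eta/3$. In $V\rho V^\dagger$, each block is therefore bad with probability at most $\eta$.\smallskip

(iv) {\em{Measurements.}} We first apply a stabilizer twirl, as in \cite{DAB}. That is, for each $b\in\Gamma$ independently, we apply with probability $1/2$ the Pauli operator
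$$
K^0_b=\oX_b\prod_{g\sim b}Z_{g_{00}}.
$$
This is again only a change of single-spin bases, and the random bits are not used for anything else. Next we measure all spins in the holes in the $Z$-basis. The blocks of $\Gamma$ follow, in the order required by the simulated sequence.

To measure $\oZ_b$, we measure every spin of $b$ in the $Z$-basis and keep only the value of Eq.~(\ref{Logi}). To measure at an angle $\theta\in[-\pi,\pi]$, we write $\theta A_b=\sum_{p\in b}\theta_pZ_p$. The coefficients $\theta_p$ are known from the outcomes on passive spins and holes. We measure $\cos\theta_p\,X_p+\sin\theta_p\,Y_p$ on every $p\in b$, and keep only the product of the outcomes. Since $A_b=\kappa_b\oZ_b$, the measured observable is
\begin{equation}\label{Tilt}
e^{-i\theta A_b/2}\,\oX_b\,e^{i\theta A_b/2}=\cos(\kappa_b\theta)\oX_b+\sin(\kappa_b\theta)\oY_b .
\end{equation}
Finally, we flip this result on purpose, with probability $\eta/2$.\smallskip

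(v) {\em{The fault set.}} Consider four families of observables: the $X_q$ on passive sites, the $Z_p$ in holes, the $Z_{b_{00}}Z_{b_{jk}}$ for $b\in\Gamma$, and the $K^0_b$. They all commute. The first three families also commute with every observable whose value the protocol keeps, and the twirl dephases the state with respect to the fourth. The statistics are thus unchanged if all four families are measured beforehand. Denote the result of this fictitious measurement by $\omega$. Its distribution is that in $V\rho V^\dagger$, because the twirl commutes with all four families.

Fixing the first three families fixes every $\kappa_b$, and leaves exactly the qubits $(\oX_b,\oZ_b)$, $b\in\Gamma$, in the patch. Fixing the $K^0_b$ then fixes the $\oK_b$. Given $\omega$, the block qubits are therefore in the state $\ket{\Gamma}$ up to operators $\oZ_b$. Some of these are known byproducts, determined by the values of $\oZ_g$ in the holes. An unknown one is present only where $\oK_b=-1$. On a bad block, this operator, the wrong angle in Eq.~(\ref{Tilt}) and the deliberate flip together constitute a fault.

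On a good block the measurement of $\oZ_b$ is exact. The measurement at angle $\theta$ equals the ideal one, preceded by a channel that multiplies the off-diagonal element in the $\oZ_b$-basis by $(1-\eta)e^{i\psi}$, with $|\psi|=|(\kappa_b-1)\theta|\le\eta$. Now
$$
(1-\eta)e^{i\psi}=(1-\eta)+\eta z,\qquad z=\frac{1-\eta}{\eta}\,(e^{i\psi}-1),
$$
and $|z|\le1$. Hence this channel is the identity with probability $1-\eta$, and a mixture of $Z$-rotations with probability $\eta$. The weights depend neither on $\theta$ nor on $\omega$. We may thus select the branches in advance, by independent coins. Let $F$ consist of the bad blocks and of those whose coin selects the second branch. This proves (1).

For (2), average the indicators of the two events over the coins. The results are observables of norm at most one. After conjugation by $V$, they act on at most $(12L+1)^2|S|$ and $(12L+1)^2|S'|$ spins, at distance at least $(\Delta-12)L\ge\Delta L/2$. By Eq.~(\ref{Clus}), the covariance is at most
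$$
c\,(12L+1)^4|S||S'|\,e^{-\Delta L/2\xi}.
$$
Increasing $d$ if necessary, we obtain (2). $\Box$
\medskip

{\em{Correlated faults and computation.}} Standard threshold theorems assume that $\Pr[S\subset F]$ is exponentially small in $|S|$. This does not follow from clustering, and we use a version that needs only (1) and (2).

A {\em{line circuit}} is an array of {\em{slots}}, labelled by wire and time step. Each slot holds an idle step, a Hadamard gate, a $\pi/8$ gate, a preparation of $\ket{0}$, a $Z$-measurement, or one half of a controlled-$Z$ gate on adjacent wires. Its content may depend on earlier outcomes. Classical processing is noiseless.

\begin{Prop}\label{Thr}
There are a universal constant $\eta_0>0$ and universal integers $a'\ge a\ge2$ such that, for every $l\ge0$, a line circuit with $w$ wires and $t$ steps can be simulated on $\ket{\Gamma}$ with $w'=a^lw$ and $t'=a'^{\,l}t$. Under faults as in Proposition~\ref{Ren} with $\eta=\eta_0$, the error of the simulation is at most $wt\,2^{-2^l}$.
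\end{Prop}
The proof combines concatenated coding \cite{AB,AGP} with a multiscale estimate in the tradition of \cite{Gacs}. It is given in the SM, Section~\ref{FT}.

To summarize, Propositions~\ref{Fact} and \ref{Ren} bring the fault rate below the universal threshold of Proposition~\ref{Thr}, using blocks whose size does not depend on the computation. From there, $O(\log\log(wt/\epsilon))$ levels of coding suffice, which gives Eq.~(\ref{Cost}). The count is carried out in the SM, Section~\ref{PrTm}.
\medskip

{\em{Conclusion.}} Every state of the cluster phase with membrane order is as efficient for MBQC as the cluster state, up to a polylogarithmic factor, and remains so under weak noise that breaks the symmetry. The position of the state within the phase affects the prefactor $\Lambda_0$ and the tolerable noise, but not the exponent $\gamma$.

We have not optimized the constants, and the thresholds obtained are very small. A torus of circumference $n$ carries $n/\Lambda$ protected qubits, compared with $n/2$ unprotected ones in \cite{ROWSP}. Also, the set of exceptional states has been reduced but not eliminated. It does disappear if one layer of unitaries on disjoint regions of bounded size is allowed (SM, Section~\ref{Generic}).

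Three questions remain. (i) Are the states without membrane order universal under single-spin measurements alone? (ii) Does a similar renormalization exist for fractal symmetries \cite{DW,QCA} and for symmetry enriched phases \cite{SET}? (iii) In the absence of noise, can the overhead $\Lambda$ be made constant?

\clearpage

\begin{widetext}
\begin{center}
\textbf{SUPPLEMENTARY MATERIAL}\vspace{2mm}\\
\textbf{for}\vspace{2mm}\\
\textbf{\large Fault-tolerant universality of the cluster phase}
\end{center}
\end{widetext}

\noindent
{\em{Notation:}} Equations and statements are numbered consecutively with the main text.

\section{Proof of Proposition 1}\label{PrFact}

Let $W$ be a product of membranes. It is a Hermitian Pauli operator with $W\ket{C}=\ket{C}$. Denote by $P(W)$ the sum mod 2 of the corner sets of its factors. Equivalently, $P(W)$ is the set of sites $p$ for which $W$ anticommutes with $X_p$. We show (a) that local symmetric operators detect $W$ only through $P(W)$, and (b) that $\langle W\rangle$ factorizes over $P(W)$.

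\subsection{Local symmetric operators}

The following is a variant of Lemma~3 of \cite{ROWSP}.
\begin{Lemma}\label{Comm}
Let $O$ commute with the symmetries Eq.~(\ref{Symm}) and be supported in a ball $B$ of radius less than $n/4$. If $B\cap P(W)=\emptyset$, then $[O,W]=0$.
\end{Lemma}

{\em{Proof of Lemma~\ref{Comm}.}} Conjugation by a symmetry multiplies each Pauli operator by a sign. Hence every term in the Pauli expansion of $O$ is symmetric, and we may assume that $O$ is a product of $X$-operators in $B$ and of $\prod_{p\in S}Z_p$, with $S\subset B$. A symmetry line meets $B$ in at most one segment. Therefore $S$ has an even number of sites on each diagonal of $B$.

Consider one sublattice, and fix a site $(u_0,v_0)\in B$ on it. Sum mod 2 the expression
$$
(u,v)+(u,v_0)+(u_0,v)+(u_0,v_0),
$$
read as a formal sum of sites, over all $(u,v)\in S$ on that sublattice. The last three terms cancel by the parity condition. Each summand is zero or the corner set of a rectangle in $B$. Thus $S$ is a sum of such corner sets. By Eq.~(\ref{Memb}), $O$ is up to phase a product of membranes and of $X$-operators in $B$. Both commute with $W$. $\Box$

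\subsection{Factorization of membrane expectations}\label{FacSec}

For active $p$, let $B_p=B(p,d/3)$. These balls are at least $d/3$ apart, and each contains a single active site. Let $D^{(p)}$ be the sum of the $D_{q,r}$ with $B(q,r)\subset B_p$, and let $U_p(s)$ be the evolution it generates.

We use the following consequence of the Lieb-Robinson bound \cite{NSY}. If $O$ is supported in $B(p,d/6)$, then, for $0\le s\le1$,
\begin{equation}\label{LR}
\|U^\dagger OU-U_p^\dagger OU_p\|\le\|O\|\,g(d),
\end{equation}
where $g$ depends only on $f$ and decays faster than any power.\medskip

{\em{Proof of Proposition~\ref{Fact}.}} Let $W$ be a product of membranes of one window, and $P=P(W)$. Then $|P|\le81(m+1)^2$. Write
$$
WDW-D=\sum_{p\in P}J_p+E,\qquad J_p=WD^{(p)}W-D^{(p)}.
$$
Consider a term $D_{q,r}$ with $r<d/6$. If its ball contains some $p\in P$, the term is part of $D^{(p)}$. Otherwise it commutes with $W$, by Lemma~\ref{Comm}. Hence only terms with $r\ge d/6$ that meet the support of $W$ contribute to $E$, and
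$$
\|E\|\le\sum_{r\ge d/6}O\big((L+r)^2\big)f(r)=o(1).
$$
Likewise, only terms whose ball contains $p$ contribute to $J_p$. Those of radius $r$ contribute at most $2(2r+1)^2f(r)$ in norm. So $J_p$ is within $o(1)$ of an operator of bounded norm supported in $B(p,d/6)$. With Eq.~(\ref{LR}),
\begin{equation}\label{GenDiff}
\Big\|U^\dagger(WDW-D)U-\sum_{p\in P}U_p^\dagger J_pU_p\Big\|=o(1).
\end{equation}

Now set $M=U^\dagger WUW$ and $M_p=U_p^\dagger WU_pW$. They equal $I$ at $s=0$, and obey
\begin{align*}
i\partial_sM&=U^\dagger(WDW-D)U\,M,\\
i\partial_sM_p&=U_p^\dagger J_pU_p\,M_p .
\end{align*}
The operator $M_p$ and its generator are supported in $B_p$. By Eq.~(\ref{GenDiff}) and Duhamel's formula, $\|M-\prod_{p\in P}M_p\|=o(1)$ at $s=1$. In the cluster state, expectations factorize over supports at distance greater than 2. Therefore
\begin{equation}\label{Mom}
\bra{\Phi}W\ket{\Phi}=\bra{C}M\ket{C}=\prod_{p\in P}\sigma_p+o(1),
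\end{equation}
where
\begin{equation}\label{Sig}
\sigma_p=\bra{C}M_p\ket{C}=\bra{C}U_p^\dagger WU_p\ket{C}.
\end{equation}

The second expression shows that $\sigma_p\in[-1,1]$. Furthermore, $\sigma_p$ does not depend on $W$. Namely, let $W'$ be another product of membranes with active corners, such that $p\in P(W')$. Then $P(WW')$ avoids $B_p$. By Lemma~\ref{Comm}, $WW'$ commutes with $U_p$, so $W$ and $W'$ yield the same $M_p$.

In the model Eq.~(\ref{Model}), the mean of $W$ is $\prod_{p\in P}\sigma_p$. Thus, by Eq.~(\ref{Mom}), all Fourier coefficients of the two joint distributions agree up to $o(1)$. The number of membranes in a window depends only on $m$. Hence the total variation distance is $o(1)$ as well. $\Box$

\section{Computation with correlated faults}\label{FT}

\subsection{Review of the simulation and coding techniques}\label{Rev}

This subsection collects known constructions in the form we need.\smallskip

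{\em{Line circuits on $\ket{\Gamma}$.}} We use the one-way model \cite{RB01}. To the slot of wire $y$ and time $\tau$ belong the four wire qubits $(\mathfrak{x},\mathfrak{y})=(4\tau+i,2y)$, $0\le i\le3$, and the bridges $(4\tau,2y\pm1)$. In each time step the bridges are measured first. Up to known Pauli byproducts, the measurements act as follows.

A bridge measured in the $Z$-basis does nothing. A bridge measured in the $Y$-basis applies $\exp(-i\pi Z\otimes Z/4)$ to its two wires, which is a controlled-$Z$ gate up to single-qubit rotations. Measuring the four wire qubits in the $X/Y$-plane applies any desired single-qubit unitary. Measuring instead the first of them in the $Z$-basis and the others in the $X$-basis reads out the wire and resets it to $\ket{0}$. All slot contents are thus available.

Faults translate as in \cite{ND,AL}. A $Z$-rotation commutes with the controlled-$Z$ gates that create $\ket{\Gamma}$. On a wire qubit, it therefore acts on the simulated wire within that slot. On a bridge, it changes the operation applied to the two adjacent wires in that time step. Let $F_0$ be the set of slots that own a qubit in $F$. The simulated circuit has faults only in $F_0$.

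We use the maximum norm for distances between slots. A slot owns at most six qubits, and slots at distance $\Delta\ge2$ own qubits at distance at least $\Delta$. With $\beta=36\eta$, properties (1) and (2) of Proposition~\ref{Ren} therefore give
\begin{equation}\label{Mix}
\Pr[z\in F_0]\le\beta,\qquad \operatorname{Cov}(\mathcal{E},\mathcal{E}')\le\beta|S||S'|e^{-\Delta}.
\end{equation}
Therein, $z$ is any slot, and the events $\mathcal{E}$, $\mathcal{E}'$ are determined by $F_0\cap S$, $F_0\cap S'$, for sets of slots at distance $\Delta\ge24$.\smallskip

{\em{Level reduction.}} From here on, a fault may be any operation on the qubits of the affected gate. Faults may share a memory and depend on the classical record. We use the following theorem \cite{AGP,GotRev}.

For every $s$ there is a code with one logical qubit, together with gadgets of bounded size for error correction and for each operation of a line circuit. The gadgets are built from the same operations, without geometric restriction. Replace each operation of a circuit by its gadget, followed by error correction on its outputs. The {\em{extended rectangle}} of an operation is its gadget together with the error corrections directly before and after it. Then, whatever the faults, the decoded output is distributed like the output of the original circuit with suitable faults. The latter occur only at operations whose extended rectangles contain more than $s$ faults.

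Following \cite{AB,GotLoc}, we place the gadgets on a line.
\begin{Lemma}\label{Level}
For every $h$ there are integers $a'\ge a\ge2$ and an encoding of line circuits into line circuits that replaces each slot by an array of $a$ wires and $a'$ steps. The encoded circuit with faults simulates the original circuit with faults. A slot $z$ of the latter is faulty only if the arrays of $z$ and its eight neighbors together contain more than $h$ faulty slots.
\end{Lemma}

{\em{Proof of Lemma~\ref{Level}.}} Take the gadgets for $s=2h$. Give each code block $a$ adjacent wires, enough for its data and all its ancillas. Run a gadget one operation at a time, inside the wires of the one or two code blocks concerned. Bring the operands together by adjacent swaps, and return them afterwards. Pad with idle steps, so that every gadget with its trailing error correction takes the same time $a'\ge a$.

A faulty slot affects at most two qubits. In the unrouted gadget it thus amounts to at most two faults. The extended rectangle of the operation in $z$ lies within the nine arrays named. If these contain at most $h$ faulty slots, it contains at most $s$ faults. $\Box$

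\subsection{Proof of Proposition 3}

Apply the encoding of Lemma~\ref{Level} $l$ times, with $h=29^2$, and run the result on $\ket{\Gamma}$. Its slots form level 0, and the slots of the original circuit form level $l$. A slot of level $i$ corresponds to an $a^i\times a'^{\,i}$ array of level-0 slots.

Define $F_{i+1}$ as the set of slots of level $i+1$ whose nine surrounding arrays contain more than $h$ elements of $F_i$. By Lemma~\ref{Level}, used $l$ times, the output has exactly the ideal distribution whenever $F_l$ is empty. It remains to bound $\pi_i=\max_z\Pr[z\in F_i]$.

The event $z\in F_i$ depends only on the part of $F_0$ inside the level-$i$ slots within distance 2 of $z$. This follows by induction: one step of the definition reaches one slot of level $i+1$ beyond $z$, and two further slots of level $i$ fit into one more, since $a,a'\ge2$. The region in question contains at most $25(aa')^i$ slots of level 0.

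Among more than $29^2$ slots of level $i$, there are two at distance at least 29. Their regions are at distance at least $24a^i$ on level 0. The nine arrays contain at most $\Omega=(9aa')^2$ such pairs. With Eq.~(\ref{Mix}) and a union bound,
\begin{equation}\label{Rec}
\pi_{i+1}\le\Omega\left[\pi_i^2+625\,\beta\,(aa')^{2i}e^{-24\cdot2^i}\right].
\end{equation}

Let $\chi_i=2^{-2^i}/(2\Omega)$, so that $\Omega\chi_i^2=\chi_{i+1}/2$. The sequence $(aa')^{2i}e^{-24\cdot2^i}/\chi_{i+1}$ is bounded. Hence there is a universal $\beta\in(0,\chi_0]$ for which the second term in Eq.~(\ref{Rec}) contributes at most $\chi_{i+1}/2$, for all $i$. Set $\eta_0=\beta/36$. By induction, $\pi_i\le\chi_i$ for all $i$. Therefore $\Pr[F_l\neq\emptyset]\le wt\,2^{-2^l}$. $\Box$

\subsection{Proof of Theorem 1}\label{PrTm}

Set $\eta=\eta_0$ and $\delta=\eta_0/3$. Choose $m$ and $d$ by Proposition~\ref{Ren}, and let $\ell=6L$.

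The given circuit has its input and its readout in the computational basis. By the Solovay-Kitaev theorem \cite{SK}, applied to each gate on its own wires, its output is approximated to within $\epsilon/2$ by a line circuit with $w$ wires and $t_1=t\,\mathrm{polylog}(wt/\epsilon)$ steps. Let $l$ be minimal with $2^l\ge\log_2(2wt_1/\epsilon)$. By Propositions~\ref{Ren} and \ref{Thr}, single-spin measurements on $\rho$ simulate this line circuit to within $\epsilon/2$.

The encoding enlarges each dimension by a factor of at most
$$
a'^{\,l}\le\big[2\log_2(2wt_1/\epsilon)\big]^{\log_2a'},
$$
and a slot occupies $4L\times2L$ spins. This yields Eq.~(\ref{Cost}) with a universal $\gamma$ and $\Lambda_0=O(L)$. The constant also absorbs the margins, and the factor of two that keeps the region used within half of each circumference.

The side-processing consists of parities of outcomes, the sums of bounded size in Eqs.~(\ref{Logi}) and (\ref{Gen}), the tracking of byproducts, and the decoding of gadgets of bounded size. It takes polynomial time. The only information it needs about the resource is the list of the $\varphi_p$ and $\sigma_p$, which belong to $\ket{\Phi}$. $\Box$

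\section{Scope of Theorem 1}\label{Scope}

\subsection{Circuits and gapped paths}

A symmetric gate has a symmetric Hermitian generator of norm at most $\pi$ on the same support. A symmetric constant-depth circuit is therefore of the form Eq.~(\ref{Flow}), with $f$ of finite support.

Next, let $H(s)$ be a differentiable path of symmetric finite-range Hamiltonians, with uniformly bounded terms and derivatives. Assume that $H(0)=-\sum_pK_p$, and that the ground state is unique with a uniform gap. By averaging over the symmetry group, we may take each term to be symmetric.

Quasi-adiabatic continuation \cite{HW,BMNS} transports the ground state along the path. Its generator is a sum of weighted time averages, under $H(s)$, of the terms of $\partial_sH(s)$. Each of them is split into operators $D_{q,r}$ by taking differences of normalized partial traces onto growing balls, and their norms decay faster than any power. Time evolution under $H(s)$ preserves the symmetry. So do partial traces, since the symmetries are tensor products. We again obtain Eq.~(\ref{Flow}).

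\subsection{The order condition}\label{Generic}

{\em{Genericity.}} Let $U$ be a symmetric constant-depth circuit, and $Q$ a square much larger than its light cone. Then the argument of Section~\ref{FacSec} has no error terms, and $\langle W_Q\rangle=\prod_{p\in\cor Q}\sigma_p$ exactly. The corner factor $\sigma_p$ is the torus version of the order parameter of \cite{RYA,SET}. That parameter is the ratio of logical to measured rotation angle \cite{RYA,Weil}, whose zeros are the exceptions in \cite{ROWSP}.

Now fix a spatially periodic layout of gates. Then there are finitely many distinct $\sigma_p$, each a polynomial in the real and imaginary parts of the gate entries. The symmetric unitaries on a given support form a connected compact Lie group, and $\sigma_p=1$ when all gates are the identity. By analyticity, membrane order with $\varphi_p=0$ holds outside a closed set of Haar measure zero.\smallskip

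{\em{Dressing admits more states.}} Take
$$
U=\prod_{x,y}\exp(i\pi X_{x,y}X_{x+1,y}/4).
$$
Conjugation by $U$ multiplies both $Z_p$ and $Y_p$ by $-X_{p_-}X_{p_+}$, where $p_\pm$ are the horizontal neighbors of $p$. For constant angles $\varphi_p$, it follows that
$$
\bra{\Phi}W_Q^\varphi\ket{\Phi}=\bra{C}\prod_{p\in\cor Q}X_{p_-}X_{p_+}e^{-i\varphi_pX_p}\ket{C}.
$$
For large $Q$ this vanishes, because the operator anticommutes with the stabilizer $K_q$ two sites to the right of a corner. So the order parameter is zero at every site and in every fixed basis. With $R=1$, however, we may choose $\varphi_p\in\{0,\pi\}$ such that $\cos\varphi_p=X_{p_-}X_{p_+}$. Then $\langle W_Q^\varphi\rangle=1$, and Theorem~\ref{Tm} applies.\smallskip

{\em{No exceptions with bounded cells.}} Suppose that one layer of unitaries on the disjoint balls $B_p$ may precede the measurements. In step (i) of the proof of Proposition~\ref{Ren}, take $V=\prod_pU_p(1)^\dagger$. Then $V\ket{\Phi}$ is in the cluster phase, with decay function $2f$. The restriction of the combined evolution to $B_p$ is $U_p^\dagger U_p=I$, so Eq.~(\ref{Sig}) gives $\sigma_p=1$. The rest of the proof is unchanged. With this additional operation, Theorem~\ref{Tm} holds for every state in the phase, without Eq.~(\ref{Order}).

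\subsection{Proof of Corollary 1}

In each case we first find clustering constants that are uniform over the family of states considered. They fix $\ell$. We then verify Eq.~(\ref{Close}) with $\delta/2$ in place of $\delta$.

(a), (b) A unique gapped ground state of a finite-range Hamiltonian obeys Eq.~(\ref{Clus}), with $c$ and $\xi$ determined by the gap and by the range and strength of the interactions \cite{HK}. This proves (a). For (b), apply quasi-adiabatic continuation \cite{BMNS} along $H+\lambda H'$. The terms of its generator decay faster than any power. Hence $|\partial_\lambda\langle O\rangle|\le\mathrm{const}\cdot|B|\,\|O\|$ for every $O$ supported in a ball $B$. It suffices to take $\lambda_0$ to be a small multiple of $\delta/\ell^2$.

(c) A constant-depth circuit maps $H$ to $-\sum_pX_p$, and $H'$ to another finite-range Hamiltonian. The unique ground state and the gap of $-\sum_pX_p$ persist under all sufficiently weak perturbations of this kind \cite{BHM}. This gives the gap condition in (b).

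The same circuit maps the Gibbs state to a product state, in which each spin is flipped with probability $(1+e^{2/T})^{-1}$. Its correlations therefore vanish beyond a distance that is independent of $T$. Its reduced state on a ball of radius $\ell$ differs from that of $\ket{\Phi}$ by $O(\ell^2e^{-2/T})$, which fixes $T_0$.

Finally, let every spin pass through a channel within $\delta/[2(2\ell+1)^2]$ of the identity in diamond norm. The adjoint channels enlarge neither supports nor norms, so Eq.~(\ref{Clus}) is preserved. The reduced states on balls of radius $\ell$ change by at most $\delta/2$. Independent flips of the measurement outcomes are a special case, since they are equivalent to depolarizing each spin before it is measured. $\Box$

\begin{thebibliography}{99}

\bibitem{RB01}
R. Raussendorf and H.J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).

\bibitem{Doh}
A.C. Doherty and S.D. Bartlett, Phys. Rev. Lett. \textbf{103}, 020506 (2009).

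\bibitem{M1}
A. Miyake, Phys. Rev. Lett. \textbf{105}, 040501 (2010).

\bibitem{Else}
D.V. Else, I. Schwarz, S.D. Bartlett, A.C. Doherty, Phys. Rev. Lett. \textbf{108}, 240505 (2012).

\bibitem{MM}
J. Miller and A. Miyake, Phys. Rev. Lett. \textbf{114}, 120506 (2015).

\bibitem{SPTO1}
R. Raussendorf, D.-S. Wang, A. Prakash, T.-C. Wei, D.T. Stephen, Phys. Rev. A \textbf{96}, 012302 (2017).

\bibitem{ROWSP}
R. Raussendorf, C. Okay, D.-S. Wang, D.T. Stephen, H. Poulsen Nautrup, Phys. Rev. Lett. \textbf{122}, 090501 (2019); arXiv:1803.00095.

\bibitem{DW}
T. Devakul and D.J. Williamson, Phys. Rev. A \textbf{98}, 022332 (2018).

\bibitem{QCA}
D.T. Stephen, H. Poulsen Nautrup, J. Bermejo-Vega, J. Eisert, R. Raussendorf, Quantum \textbf{3}, 142 (2019).

\bibitem{DAM}
A.K. Daniel, R.N. Alexander, A. Miyake, Quantum \textbf{4}, 228 (2020).

\bibitem{SET}
P. Herringer, V.B. Bulchandani, Y. Javanmard, D.T. Stephen, R. Raussendorf, arXiv:2410.02716.

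\bibitem{RYA}
R. Raussendorf, W. Yang, A. Adhikary, Quantum \textbf{7}, 1215 (2023).

\bibitem{AYR}
A. Adhikary, W. Yang, R. Raussendorf, arXiv:2307.08903.

\bibitem{Weil}
R. Weil, D. Bondarenko, A. Adhikary, R. Raussendorf, arXiv:2601.03426.

\bibitem{ND}
M.A. Nielsen and C.M. Dawson, Phys. Rev. A \textbf{71}, 042323 (2005).

\bibitem{AL}
P. Aliferis and D.W. Leung, Phys. Rev. A \textbf{73}, 032308 (2006).

\bibitem{EBD}
D.V. Else, S.D. Bartlett, A.C. Doherty, New J. Phys. \textbf{14}, 113016 (2012).

\bibitem{CGK}
C.V. Coane, S. Gu, A. Kubica, arXiv:2609.39879.

\bibitem{You}
Y. You, T. Devakul, F.J. Burnell, S.L. Sondhi, Phys. Rev. B \textbf{98}, 035112 (2018).

\bibitem{DWY}
T. Devakul, D.J. Williamson, Y. You, Phys. Rev. B \textbf{98}, 235121 (2018).

\bibitem{BBMR}
S.D. Bartlett, G.K. Brennen, A. Miyake, J.M. Renes, Phys. Rev. Lett. \textbf{105}, 110502 (2010).

\bibitem{LM}
S. Lee and E.-G. Moon, arXiv:2504.16165.

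\bibitem{DAB}
W. D{\"u}r, H. Aschauer, H.J. Briegel, Phys. Rev. Lett. \textbf{91}, 107903 (2003).

\bibitem{AB}
D. Aharonov and M. Ben-Or, SIAM J. Comput. \textbf{38}, 1207 (2008).

\bibitem{AGP}
P. Aliferis, D. Gottesman, J. Preskill, Quant. Inf. Comput. \textbf{6}, 97 (2006).

\bibitem{Gacs}
P. G{\'a}cs, J. Comput. Syst. Sci. \textbf{32}, 15 (1986).

\bibitem{NSY}
B. Nachtergaele, R. Sims, A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).

\bibitem{GotRev}
D. Gottesman, arXiv:0904.2557.

\bibitem{GotLoc}
D. Gottesman, J. Mod. Opt. \textbf{47}, 333 (2000).

\bibitem{SK}
C.M. Dawson and M.A. Nielsen, Quant. Inf. Comput. \textbf{6}, 81 (2006).

\bibitem{HW}
M.B. Hastings and X.-G. Wen, Phys. Rev. B \textbf{72}, 045141 (2005).

\bibitem{BMNS}
S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, Commun. Math. Phys. \textbf{309}, 835 (2012).

\bibitem{HK}
M.B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).

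\bibitem{BHM}
S. Bravyi, M.B. Hastings, S. Michalakis, J. Math. Phys. \textbf{51}, 093512 (2010).

\end{thebibliography}
\end{document}
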